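\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\clip}{clip}
\allowdisplaybreaks

\title{Quasi-Polynomial Covers with Polynomial Dependence on the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
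\maketitle

\begin{abstract}
We study $\eps$-Covers of the joint values of $m$ degree-$d$ polynomials over a polytope in $\R^n_{\ge0}$, where the polynomials have bounded range on the enclosing $\ell_1$-ball. Bernasconi, Castiglioni, Celli, and Farina compute such covers in time $n^{O(\rho(d)\log(mn)/\eps^2)}$, with $\rho$ at least exponential. They ask whether $\rho$ can be made polynomial for multilinear polynomials. We obtain $\rho(d)=O(d^5)$ for all polynomials. When $\eps$ is below a fixed inverse power of $d$, we lower the running time further, to
\[
n^{O((d^2\log m+d^3\log n)/\eps^2)}.
\]
Both powers of $d$ in this bound are optimal: the first unconditionally, and the second under the Exponential Time Hypothesis. Our algorithm covers the simplex by polytopes on which the family is almost constant, using a branching form of multiplicative weights. The cubic bound rests on a dimension-free structure theorem for the Hessian of a bounded polynomial.
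\end{abstract}

\tableofcontents

\section{Introduction}

We investigate how the cost of approximating a family of polynomials over a polytope grows with their degree.

More precisely, let $\cH\subset\R^n_{\ge0}$ be a nonempty polytope, and put
\[
\mathcal B_1(\cH)=\Big\{x\in\R^n_{\ge0}:\|x\|_1\le\max_{x'\in\cH}\|x'\|_1\Big\}.
\]
Let $\cF$ be a family of $m$ polynomials of degree at most $d$, each with range (maximum minus minimum) at most $1$ on $\mathcal B_1(\cH)$. A set $\mathcal X\subseteq\cH$ is an \emph{$\eps$-Cover} of $\cF$ over $\cH$ if each $x\in\cH$ has some $x'\in\mathcal X$ with $\max_{f\in\cF}|f(x)-f(x')|\le\eps$.

The main theorem of Bernasconi, Castiglioni, Celli, and Farina~\cite{BCCF} constructs an $\eps$-Cover with size and running time $n^{O(\rho(d)\log(mn)/\eps^2)}$. Two questions about this exponent were left open there. The first was whether $1/\eps^2$ is necessary, and Golowich~\cite{Gol} has since shown that it essentially is, under the Exponential Time Hypothesis (ETH). The second concerns $\rho(d)$, for which their bound is $d^{O(d)}$ even on the full simplex. They suggest that a polynomial bound may hold for multilinear polynomials. We prove one with no structural assumption, and we identify the best power of $d$ at high accuracy.

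\begin{theorem}[Informal; full version in Theorem~\ref{thm:main}]
There is an absolute constant $C_0$ such that an $\eps$-Cover of size $n^{O(d^3+d^2\log m/\eps^2)}$ can be computed in time $n^{O(T)}$, where
\begin{equation}\label{eq:T}
T=\frac{d^2\log m}{\eps^2}+\min\Big\{\frac{d^5}{\eps^2},\ \frac{d^3}{\eps^2}+d^{C_0}\Big\}\log n .
\end{equation}
\end{theorem}

\begin{theorem}[Informal; full versions in Theorems~\ref{thm:sizeLB} and~\ref{thm:timeLB}]
Some families require covers of size $n^{\Omega(d^2\log m/\eps^2)}$. Under ETH, for no $c>0$ can covers be computed in time $n^{O((d^3\log n/\eps^2)^{1-c})}$, even for one polynomial. The latter holds both for constant $\eps$ and for $\eps=\Theta(d^{-a})$, with $a$ any fixed positive integer.
\end{theorem}

For $\eps\le d^{-C_0}$, the powers of $d$ in \eqref{eq:T} therefore match the lower bounds. The constant $C_0$ is large and we have not optimized it. For constant $\eps$ we do not close the gap: the best coefficient of $\log n$ lies between $d^{3-o(1)}$ and $O(d^5)$.

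\subsection{Technical Overview}

The exponential loss in~\cite{BCCF} comes from bounding Bernstein coefficients by the range. These coefficients can indeed be exponentially large, so we work only with values and derivatives on the simplex.

In Section~\ref{sec:cells}, we cover the simplex by polytopes, each consisting of the points that agree with a center $y$ on a list of linear tests. A point that fails a test is passed to a new center, closer to it in relative entropy. We show that $n^{O(d^3)}$ tests, each of variance $O(d^2)$ under $y$, control a bounded polynomial. The product of these two quantities accounts for $d^5$.

In Section~\ref{sec:cubic}, we treat the terms of the Taylor expansion at $y$ separately. The linear term is a single test, and the terms beyond the second are negligible at high accuracy. Our main technical result concerns the Hessian. After removing a part whose effect is of lower order, it is represented by a matrix with average row norm $O(d^{3/2})$. To prove this, we plant a correlation of strength $N^{-1/2}$ in a random point of the simplex built from $N$ samples. The square of the expected response of $f$ is a bounded polynomial in $1/N$, and so cannot grow quickly near zero.

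Section~\ref{sec:general} turns the polytopes into a small cover of $\cH$. Section~\ref{sec:LB} proves the lower bounds. There we show that degree $d$ suffices to amplify the gap of a quadratic program by nearly $d^{3/2}$, which matches the Hessian bound.

\subsection{Applications}

Enumerating the cover minimizes a polynomial over $\cH$ up to additive error $\eps$. It also finds an $\eps$-approximate solution of any system of inequalities $f(x)\le t_f$, $f\in\cF$, that is feasible in $\cH$. Both tasks now take quasi-polynomial time for \emph{polylogarithmic} degree. The applications of~\cite{BCCF} to dense CSPs, Free Games, and variational inequalities use covers as a black box, and inherit the bound~\eqref{eq:T} after normalizing the range.

\subsection{Related Work}

Covers for linear functions underlie the algorithm of Lipton, Markakis, and Mehta~\cite{LMM}, and were studied by Alon, Lee, Shraibman, and Vempala~\cite{ALSV}. De Klerk, Laurent, and Parrilo~\cite{KLP} analyzed grid search for one polynomial on the simplex, with constants exponential in $d$. Polynomial dependence on $d$ was known for bounded \emph{coefficients}: see~\cite{DFMS} for the simplex and~\cite{BH} for multiplayer free games. Bounded range is a much weaker hypothesis.

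We use two earlier ideas. Deriving covering numbers from the mistake bound of an online algorithm goes back at least to Zhang~\cite{Zhang}. Extrapolation in $1/N$, with its $d^3/N$ error, is due to Zhandry~\cite{Zhandry}, who used it for small-range distributions in quantum cryptography; Lemmas~\ref{lem:interp} and~\ref{lem:bern} are versions of his argument. Our bound on running time is a reduction from Golowich's theorem on free games~\cite{Gol}, which concerns degree two.

\section{Notation and Preliminaries}

In the upper bounds we assume $n,m,d\ge2$ and $0<\eps\le1$. Logarithms are natural. We write $C,c$ for positive absolute constants and $D$ for a quantity bounded by $d^{O(1)}$. All three may change from line to line. Inputs are rational, and running times omit a factor polynomial in the input length.

Let $\Delta_n$ be the probability simplex, and let $\Delta_n(N)$ be the set of its points with denominator $N$, so that $|\Delta_n(N)|\le n^N$. For $y\in\Delta_n$, put $\ip uv_y=\sum_iy_iu_iv_i$ and $\|u\|_y^2=\ip uu_y$. Let $\cP_d$ be the space of polynomial functions of degree at most $d$ on the hyperplane $\sum_iz_i=1$, with norm $\|f\|=\max_{\Delta_n}|f|$.

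Once a \emph{center} $y\in\Delta_n$ is fixed, we extend each $f\in\cP_d$ to $\R^n$ by
\[
f(z):=f\Big(z+\big(1-\textstyle\sum_iz_i\big)y\Big).
\]
The extension is bounded by $\|f\|$ on $\Delta_n^{\le}=\{z\ge0:\sum_iz_i\le1\}$. Its partial derivative $\partial_if$ is the extension of the derivative of $f$ along $e_i-y$, and $\ip{y}{\nabla f}=0$ everywhere.

\begin{lemma}\label{lem:deriv}
Let $f\in\cP_d$ with $\|f\|\le1$. Then $\|\partial_if\|\le4d^2$ for every $i$, and $\Var_{i\sim z}(\partial_if(z))\le d^2$ for every $z\in\Delta_n$.
\end{lemma}

\begin{proof}
Markov's polynomial inequality on the segment from $z$ to $w\in\Delta_n$ gives $|\ip{\nabla f(z)}{w-z}|\le2d^2$. Taking $w=e_i$ and $w=y$ proves the first claim. For the second, let $\ip hz=0$ and $\|h\|_z=1$. The curve with coordinates $z_i(\cos\theta+h_i\sin\theta)^2$ stays in $\Delta_n$. Along it, $f$ is a trigonometric polynomial of degree at most $2d$. Bernstein's inequality at $\theta=0$ gives $2|\ip{h}{\nabla f(z)}_z|\le2d$, and we maximize over $h$.
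\end{proof}

In particular, every derivative of $f$ of constant order has norm at most $D\|f\|$.

\paragraph{The Bernstein operator.}
The next lemma is essentially from~\cite{Zhandry}. We need a version with finitely many nodes, which we prove in Appendix~\ref{app:interp}.

\begin{lemma}\label{lem:interp}
Let $h$ be a real univariate polynomial of degree at most $d$ with $h(0)=0$, and let $32d^3\le Q\le\infty$. If $|h(1/N)|\le1$ for all positive integers $N\le Q$, then $|h(1/N)|\le Cd^3/N$ for all such $N$.
\end{lemma}

For $x\in\Delta_n$, let $Z_N$ be the empirical distribution of $N$ independent samples from $x$, and put $B_Nf(x)=\E f(Z_N)$.

\begin{lemma}\label{lem:bern}
There is an integer $N_d=O(d^3)$ such that the following hold for $N\ge N_d$ and $f\in\cP_d$.
\begin{enumerate}
\item[(a)] $B_N$ is invertible on $\cP_d$, with $\|B_N^{-1}f\|\le2\|f\|$ and $\|B_N^{-1}f-f\|\le Cd^3\|f\|/N$.
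\item[(b)] $\|f\|\le2\max_{w\in\Delta_n(N)}|f(w)|$.
\item[(c)] If $f$ and its first two derivatives vanish at $x\in\Delta_n$, then $|B_Nf(x)|\le Cd^6\|f\|/N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f$ as a $d$-linear form evaluated on the diagonal. Expand $f(Z_N)$, and group the terms by the number $s$ of distinct samples they use. This gives
\[
B_Nf=\sum_{s=1}^d (N)_sN^{-d}f_s,
\]
where $(N)_s=N(N-1)\cdots(N-s+1)$, the $f_s\in\cP_d$ do not depend on $N$, and $f_d=f$. Hence $B_Nf(x)-f(x)=h(1/N)$ for a polynomial $h$ of degree less than $d$ with $h(0)=0$. Also $|h(1/N)|\le2\|f\|$ for all $N\ge1$. Lemma~\ref{lem:interp} yields $\|B_N-I\|\le Cd^3/N$, and (a) follows from the Neumann series. Part (b) follows because $\|f\|\le2\|B_Nf\|$ and $B_Nf$ averages values on the grid. In case (c), Taylor's theorem gives $h(1/N)=o(1/N)$, so $h'(0)=0$. We then apply Lemma~\ref{lem:interp} again, to $h(v)/v$.
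\end{proof}

\section{Covering the Simplex by Polytopes}\label{sec:cells}

Suppose that each rational center $y$ with positive coordinates comes with lists $\cL_1(y),\dots,\cL_J(y)$ of rational vectors, called \emph{tests}, where $J\le4$. Suppose also that $|\cL_j(y)|\le e^{c_j}$ for a positive integer $c_j$, the \emph{cost} of list $j$.

\begin{lemma}[Branching lemma]\label{lem:branch}
For each integer $T\ge\max_jc_j$, the simplex is a union of $n^{O(T)}$ polytopes $\cC_y$, indexed by centers, such that
\begin{equation}\label{eq:test}
|\ip{\ell}{x-y}|\le C\Big(\sqrt{\frac{c_j}{T}}\,\|\ell\|_y+\frac{c_j}{T}\,\|\ell\|_\infty\Big)
\qquad\text{for all }x\in\cC_y,\ \ell\in\cL_j(y).
\end{equation}
The centers lie in $\Delta_n(4nT)$. If the lists can be computed in time $n^{O(T)}$, then so can inequalities defining the polytopes.
\end{lemma}

\begin{proof}
For $\ell\in\cL_j(y)$, put $g=c_j/T$ and $\bar\ell=\ell-\ip\ell y\one$. Discard $\ell$ if $\bar\ell=0$. Otherwise choose a rational $s$ between $\|\bar\ell\|_y/\sqrt g+\|\bar\ell\|_\infty$ and twice that number. The two vectors $u=\pm\bar\ell/s$ satisfy
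\[
\ip uy=0,\qquad \|u\|_\infty\le1,\qquad \|u\|_y^2\le g.
\]
Let $\cC_y\subseteq\Delta_n$ be defined by all the inequalities $\ip ux\le3g$. These imply \eqref{eq:test}.

We build a tree of centers, rooted at the uniform distribution. A node $y$ has one child for each $u$, along an edge of cost $c_j$. To define the child, let $y'_i\propto y_ie^{u_i}$ and $L=4nT$. Compute integers $k_i$ with $0\le k_i-(L-2n)y_i'\le2$, and increase $k_1$ until they sum to $L$. The child is $y''=k/L$. It satisfies $y''\ge(1-\frac1{2T})y'\ge e^{-1/T}y'$.

We keep the nodes whose path from the root has cost at most $T\lceil\log n\rceil$. Over the whole tree,
\[
\sum_{\text{nodes}}e^{-5\cdot\mathrm{cost}}\le\sum_{r\ge0}\Big(\sum_j2e^{-4c_j}\Big)^r\le2,
\]
so $n^{O(T)}$ nodes are kept.

Now let $x\in\Delta_n$ violate the inequality for $u$ at $y$. Since $e^t\le1+t+t^2$ for $|t|\le1$,
\[
\KL(x\|y)-\KL(x\|y'')\ge\ip ux-\log\sum_iy_ie^{u_i}-\frac1T\ge3g-g-\frac1T\ge\frac{c_j}T.
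\]
The relative entropy is at most $\log n$ at the root and is never negative. Following violated inequalities therefore leads, at total cost at most $T\log n$, to a node $y$ with $x\in\cC_y$.
\end{proof}

\subsection{Warm Up: The Exponent $d^5$}

\begin{lemma}\label{lem:linear}
For $f\in\cP_d$ and a center $y$, there is an explicit list $\cG_y(f)$ of $n^{O(d^3)}$ tests, each with $\|\ell\|_y\le2d\|f\|$ and $\|\ell\|_\infty\le4d^2\|f\|$, such that
\[
|f(x)-f(y)|\le2\max_{\ell\in\cG_y(f)}|\ip{\ell}{x-y}|\qquad\text{for all }x\in\Delta_n.
\]
\end{lemma}

\begin{proof}
Put $g(w)=\int_0^1\nabla f(y+t(w-y))\,dt$ and $\cG_y(f)=\{g(w):w\in\Delta_n(N_d)\}$. For fixed $x$, the function $w\mapsto\ip{g(w)}{x-y}$ lies in $\cP_d$ and equals $f(x)-f(y)$ at $w=x$. Lemma~\ref{lem:bern}(b) gives the displayed inequality, and Lemma~\ref{lem:deriv} bounds $\|g(w)\|_\infty$. Finally, $z=y+t(w-y)$ satisfies $z\ge(1-t)y$, so
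\[
\|\nabla f(z)\|_y^2=\Var_{i\sim y}(\partial_if(z))\le\frac{\Var_{i\sim z}(\partial_if(z))}{1-t}\le\frac{d^2\|f\|^2}{1-t}.
\]
Taking square roots and integrating gives $\|g(w)\|_y\le2d\|f\|$.
\end{proof}

Call a collection of polytopes with union $\Delta_n$ an \emph{$\eps$-decomposition} for $\cF$ if every $f\in\cF$ has range at most $\eps$ on each of them.

\begin{theorem}\label{thm:five}
Given $m$ polynomials in $\cP_d$ of norm at most $1$, an $\eps$-decomposition can be computed in time $n^{O((d^2\log m+d^5\log n)/\eps^2)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:branch} to the single list $\bigcup_f\cG_y(f)$, of cost $c_1=O(\log m+d^3\log n)$. On $\cC_y$ we get $|f(x)-f(y)|\le C(d\sqrt{c_1/T}+d^2c_1/T)$. This is at most $\eps/2$ for a suitable $T=O(d^2c_1/\eps^2)$.
\end{proof}

\section{Cubic Dependence on the Degree}\label{sec:cubic}

This section proves the following sharper bound.

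\begin{theorem}\label{thm:three}
Given $m$ polynomials in $\cP_d$ of norm at most $1$, an $\eps$-decomposition can be computed in time $n^{O(T)}$, where
\[
T=\frac{d^2\log m+d^3\log n}{\eps^2}+d^{O(1)}\log(mn).
\]
\end{theorem}

\subsection{The Hessian of a Bounded Polynomial}

Fix a center $y$ with positive coordinates and $f\in\cP_d$ with $\|f\|\le1$. Let $A=\nabla^2f(y)$, whose entries are bounded by $D$. For $n\times n$ matrices, define
\[
\ip ab_y=\sum_{i,j}y_iy_j\,a(i,j)b(i,j),\qquad (a*b)(i,j)=\sum_ly_l\,a(i,l)b(l,j).
\]
Let $\|a\|_{\rm op}$ be the norm of the operator $u\mapsto\sum_jy_ja(\cdot,j)u_j$ with respect to $\|\cdot\|_y$. Let $\mathcal A$ be the set of symmetric matrices whose rows all satisfy $\|a(i,\cdot)\|_y\le1$.

\begin{lemma}\label{lem:plant}
There is $\tau=d^{-O(1)}$ such that $|\ip Aa_y|\le Cd^{3/2}$ for every $a\in\mathcal A$ with $\|a\|_{\rm op}\le\tau$.
\end{lemma}

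\begin{proof}
Let $Q\ge256d^3$ be an integer, fixed at the end, and put $\tau=Q^{-3}$. Draw $W_1,\dots,W_Q$ from $y$ and uniform signs $\sigma_1,\dots,\sigma_Q$, all independently. Put $a_j=a(\cdot,W_j)$, $k=a*a$, and $v_i=k(i,i)\in[0,1]$. Then
\[
\E[a_j(i)a_j(l)]=k(i,l),\qquad \ip{a_j}{a_{j'}}_y=k(W_j,W_{j'}),\qquad \ip kk_y\le\tau^2\ip aa_y\le\tau^2 .
\]
Let $\cE$ be the event $\sum_{j\ne j'}|\ip{a_j}{a_{j'}}_y|\le1$. It does not depend on the signs, and it fails with probability at most $Q^2\tau=1/Q$.

For $S\subseteq[Q]$, a positive integer $N\ge|S|$, and $\theta\in[-1,1]$, define
\[
G=\frac1{\sqrt N}\sum_{j\in S}\sigma_ja_j,\qquad
z(S,N,\theta)=\frac1{20}\Big[y\Big((1+G)^2+1-\frac{|S|}Nv\Big)+\frac1N\sum_{j\in S}(1+\theta\sigma_j)e_{W_j}\Big],
\]
where vectors are multiplied coordinatewise. This vector is nonnegative, and it lies in $\Delta_n^\le$ whenever $\|G\|_y\le3$. On $\cE$ we always have $\|G\|_y^2\le(|S|+1)/N\le2$. For fixed $W_1,\dots,W_Q$ and $1\le N\le Q$, let
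\[
\varphi(N)=\E_{S,\sigma}\big[f(z(S,N,1))-f(z(S,N,-1))\big],
\]
where $S$ is a uniformly random $N$-subset of $[Q]$. We first bound $\varphi(Q)$ and then relate it to $\ip Aa_y$.

\emph{Step 1: extrapolation.} Let $\chi_j$ be the indicator of $j\in S$. When $|S|=N$, the value $f(z(S,N,\theta))$ is a linear combination of products of
\[
p\text{ factors }N^{-1/2}\chi_j\sigma_j,\qquad q\text{ factors }N^{-1}\chi_j,\qquad r\text{ factors }\theta N^{-1}\chi_j\sigma_j,
\]
with varying indices $j$ and $p/2+q+r\le d$. The coefficients do not depend on $N,S,\sigma,\theta$.

A product contributes to $\varphi(N)$ only if $r$ is odd and every $\sigma_j$ occurs an even number of times. Then $p$ is odd. Moreover, an index that occurs only in factors of the first kind occurs at least twice. The number $s$ of distinct indices is thus at most $b=(p-1)/2+q+r\le d-1$. At $\theta=1$ the product has expectation
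\[
N^{-1/2}\cdot N^{-b}(N)_s/(Q)_s .
\]
It follows that $\varphi(N)=N^{-1/2}\pi(1/N)$ for a polynomial $\pi$ of degree less than $d$. On $\cE$ we have $|\varphi(N)|\le2$ for all $N\le Q$. Lemma~\ref{lem:interp}, applied to $h(t)=t\pi(t)^2/4$ with degree bound $2d$, gives
\begin{equation}\label{eq:phi}
\sqrt Q\,|\varphi(Q)|\le Cd^{3/2}\qquad\text{on }\cE.
\end{equation}

\emph{Step 2: polynomials see the random point as close to $y$.} Fix $\theta$. Let $z_t=z([t],Q,\theta)$, with corresponding vector $G_t$. Then $z_0=y/10$ and $z_t-z_{t-1}=Q^{-1/2}U_t+Q^{-1}U'_t$, where
\[
U_t=\tfrac1{10}\sigma_t\,y\,a_t(1+G_{t-1}),\qquad U'_t=\tfrac1{20}\big[y(a_t^2-v)+(1+\theta\sigma_t)e_{W_t}\big].
\]
Condition on the first $t-1$ draws (but not on $\cE$), and suppose $\|G_{t-1}\|_y\le2$. Then $z_{t-1},z_t\in\Delta_n^\le$ and $\|U_t\|_1,\|U'_t\|_1\le1$. The conditional means of $U_t$ and $U'_t$ are $0$ and $y/20$, both orthogonal to every gradient. By Cauchy--Schwarz,
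\[
\sum_{i,l}\big|\E[U_t(i)U_t(l)]\big|\le\tfrac1{100}\ip kk_y^{1/2}\,\|1+G_{t-1}\|_y^2\le\tau .
\]
For $P\in\cP_{2d}$, a second-order Taylor expansion now shows that the conditional mean of $P(z_t)-P(z_{t-1})$ is at most $D\|P\|(\tau/Q+Q^{-3/2})\le D\|P\|Q^{-3/2}$.

Stop the process the first time $\|G_t\|_y>2$. Let $\cE'\supseteq\cE$ be the event that this does not happen at any $t\le Q-1$. Since $P(z_0)=P(y)$, summing the increments gives
\begin{equation}\label{eq:close}
\E[\one_{\cE'}P(z_{Q-1})]\le D\|P\|Q^{-1/2}\qquad\text{if }P\ge0\text{ and }P(y)=0.
\end{equation}

\emph{Step 3: the main term.} Write $W=W_Q$. Differentiating in $\theta$ and using the symmetry of the indices,
\[
\E[\one_\cE\varphi(Q)]=\frac1{20}\int_{-1}^1\E\big[\one_\cE\,\sigma_Q\,\partial_Wf(z_Q)\big]\,d\theta .
\]
Expand $\partial_Wf$ around $z_{Q-1}$. The constant term disappears on averaging over $\sigma_Q$, so the integrand equals
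\[
\frac1{10\sqrt Q}\,\E\Big[\one_\cE\sum_iy_i\,a(i,W)\big(1+G_{Q-1}(i)\big)\,\partial_i\partial_Wf(z_{Q-1})\Big]+O(D/Q).
\]
We replace $\partial_i\partial_Wf(z_{Q-1})$ by $A(i,W)$ in this expectation. For fixed $i,l$, apply \eqref{eq:close} to $P=(\partial_i\partial_lf-A(i,l))^2$. As $\E(1+G_{Q-1}(i))^2\le2$, Cauchy--Schwarz gives
\[
\E\big[\one_{\cE'}\,|1+G_{Q-1}(i)|\,|\partial_i\partial_lf(z_{Q-1})-A(i,l)|\big]\le DQ^{-1/4}.
\]
Now $W$ is independent of the first $Q-1$ draws, and $\sum_{i,l}y_iy_l|a(i,l)|\le1$. So the replacement changes the expectation by at most $DQ^{-1/4}$. After it, the term containing $G_{Q-1}$ averages to zero over the signs, and removing $\one_\cE$ costs $D/Q$. Therefore
\[
\sqrt Q\,\E[\one_\cE\varphi(Q)]=\tfrac1{100}\ip Aa_y+O(DQ^{-1/4}).
\]
Here $D$ does not depend on $Q$. Choose $Q=d^{O(1)}$ so that the error is at most $1$, and apply \eqref{eq:phi}.
\end{proof}

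Duality turns this estimate into a decomposition. Below, $A\xi$ and $V\xi$ are ordinary matrix-vector products.

\begin{lemma}[Structure of the Hessian]\label{lem:structure}
There are matrices $V,M$ with entries bounded by $D$ such that
\[
\xi^\top A\xi=\ip{A\xi}{V\xi}_y+\xi^\top M\xi\quad\text{for all }\xi\in\R^n,
\qquad\text{and}\qquad \sum_iy_i\|M(i,\cdot)\|_y\le Cd^{3/2}.
\]
For rational $A$ and $y$, rational matrices with these properties can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of symmetric matrices with entries in $[-\tau^{-2},\tau^{-2}]$. Write $\sym M=(M+M^\top)/2$ and $S_V=A-\sym(A*V)$. The required identity says $\sym M=S_V$.

Given $a\in\mathcal A$, write $a=\sum_r\lambda_r\phi_r\phi_r^\top$, with the $\phi_r$ orthonormal for $\ip\cdot\cdot_y$. The row condition reads $\sum_r\lambda_r^2\phi_r(i)^2\le1$ for all $i$. Hence
\[
V=\sum_{|\lambda_r|>\tau}\phi_r\phi_r^\top\in\mathcal V,\qquad a'=\sum_{|\lambda_r|\le\tau}\lambda_r\phi_r\phi_r^\top\in\mathcal A .
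\]
Lemma~\ref{lem:plant} gives $\ip{S_V}a_y=\ip{A}{a-a*V}_y=\ip A{a'}_y\le Cd^{3/2}$. By the minimax theorem, a single $V\in\mathcal V$ satisfies this bound for all $a\in\mathcal A$.

The dual of the norm $\nu(M)=\sum_iy_i\|M(i,\cdot)\|_y$ is the largest row norm. The annihilator of the antisymmetric matrices is the space of symmetric ones. Consequently
\[
\min\{\nu(M):\sym M=S_V\}=\max_{a\in\mathcal A}\ip{S_V}a_y\le Cd^{3/2}.
\]
Take a minimizer, and project each $M(i,j)$ onto the interval with endpoints $0$ and $2S_V(i,j)$. This preserves $M(i,j)+M(j,i)$ and increases no absolute value. So the entries of $M$ may be taken to be bounded by $D$.

To compute the matrices, minimize $\nu(S_V+M')$ over $V\in\mathcal V$ and antisymmetric $M'$ with entries bounded by $D$. This is a Lipschitz convex function on a box, and the ellipsoid method minimizes it within additive error $1$.
\end{proof}

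\subsection{Proof of Theorem~\ref{thm:three}}

Fix a center $y$ and a polynomial $f$ of the family. Take $A,V,M$ from Lemma~\ref{lem:structure}, and put $r_i=\lfloor\|M(i,\cdot)\|_y\rfloor+1$, so that $\ip ry\le Cd^{3/2}$. With $\xi=x-y$,
\begin{equation}\label{eq:taylor}
f(x)-f(y)=\ip{\nabla f(y)}\xi+\tfrac12\xi^\top A\xi+\ip{R(x)}\xi,
\end{equation}
where
\[
R(w)=\int_0^1\big[\nabla f(y+t(w-y))-\nabla f(y)-tA(w-y)\big]\,dt .
\]
Each coordinate $R_i\in\cP_d$ has norm at most $D$, and it vanishes at $y$ together with its gradient. Thus Lemma~\ref{lem:bern}(c) applies at $y$ to $P=\sum_iy_iR_i^2\in\cP_{2d}$. By parts (a) and (c) of that lemma, we can fix $K=d^{O(1)}$ such that $\widetilde R_i=B_K^{-1}R_i$ and $P$ satisfy
\begin{equation}\label{eq:K}
\|\widetilde R_i-R_i\|\le K^{-1/2},\qquad B_KP(y)\le1/K .
\end{equation}

We apply Lemma~\ref{lem:branch} to four lists, each collected over all $f$ in the family.
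\begin{enumerate}
\item The vector $\nabla f(y)$. The cost is $O(\log m)$.
\item The rows of $A$ and $V$, the columns of $M$, the vector $r$, and the list $\cG_y(B_KP)$ for degree $2d$. The cost is at most $D\log(mn)$.
\item All vectors $\frac1d\sum_{t=1}^d\pm M(i_t,\cdot)/r_{i_t}$ with $i_1,\dots,i_d\in[n]$. The cost is $O(\log m+d\log n)$.
\item The vectors $\widetilde R(w)$ for $w\in\Delta_n(K)$. The cost is $O(K\log(mn))$.
\end{enumerate}
All tests have entries bounded by $D$. Let $T\ge D_0\log(mn)$, where $D_0=d^{O(1)}$ is chosen last. The lists are computable in time $n^{O(T)}$, since inverting $B_K$ is linear algebra in dimension at most $n^d$. Put
\[
\delta=\sqrt{\log(mn)/T},\qquad \eta=\sqrt{(d^2\log m+d^3\log n)/T}\ \ge\delta .
\]
Let $x\in\cC_y$. By \eqref{eq:test} for the second list, and by Lemma~\ref{lem:linear},
\begin{equation}\label{eq:crude}
\|A\xi\|_\infty,\quad\|V\xi\|_\infty,\quad\|M^\top\xi\|_\infty,\quad|\ip r\xi|,\quad|B_KP(x)-B_KP(y)|\quad\le\ D\delta .
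\end{equation}
We bound the three terms of \eqref{eq:taylor} in turn.

\emph{The linear term.} Lemma~\ref{lem:deriv} gives $\|\nabla f(y)\|_y\le d$. The first list then yields $|\ip{\nabla f(y)}\xi|\le C\eta+D\delta^2$.

\emph{The quadratic term.} By \eqref{eq:crude}, $|\ip{A\xi}{V\xi}_y|\le D\delta^2$. To bound $\xi^\top M\xi$, assume $\xi\ne0$ and put
\[
s=\sum_i|\xi_i|r_i\le2\ip ry+\ip r\xi\le Cd^{3/2}+D\delta .
\]
Draw a test $\ell$ from the third list as follows. Choose the indices independently, taking $i$ with probability $|\xi_i|r_i/s$, and give it the sign of $\xi_i$. Then $s\,\E\ell=M^\top\xi$. Since $\ell$ is an average of $d$ independent vectors of $y$-norm at most $1$,
\[
s\,\E\|\ell\|_y\le\|M^\top\xi\|_y+s/\sqrt d\le Cd+D\delta .
\]
Averaging \eqref{eq:test} over $\ell$ gives $|\xi^\top M\xi|=s\,|\E\ip\ell\xi|\le C\eta+D\delta^2$.

\emph{The remainder.} We have $R(x)=\E\widetilde R(Z_K)$, with samples drawn from $x$. By \eqref{eq:K} and \eqref{eq:crude},
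\[
\E\|\widetilde R(Z_K)\|_y\le K^{-1/2}+\sqrt{B_KP(x)}\le2K^{-1/2}+D\sqrt\delta .
\]
Averaging \eqref{eq:test} for the fourth list gives
\[
|\ip{R(x)}\xi|\le C\sqrt K\,\delta\,\big(2K^{-1/2}+D\sqrt\delta\big)+D\delta^2\le C\delta+D\delta^{3/2}.
\]

Altogether, $|f(x)-f(y)|\le C\eta+D\delta^{3/2}$, where $D$ does not depend on $T$. Choose $D_0$ so that $D\sqrt\delta\le1$ and $T$ exceeds all four costs. The error is then at most $C\eta$. This is at most $\eps/2$ once $T$ also exceeds a large constant times $(d^2\log m+d^3\log n)/\eps^2$. \qed

\section{The General Polyhedral Case}\label{sec:general}

To bound the size of the cover we use the following concentration inequality, proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:conc}
Let $f\in\cP_d$ with $\|f\|\le1$, and let $x\in\Delta_n$, $N\ge d^3$, and $0<t\le1$. Then
\[
\Pr\big(|f(Z_N)-B_Nf(x)|>t\big)\le2e^{-cNt^2/d^2}.
\]
\end{lemma}

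\begin{theorem}\label{thm:main}
Let $\cH\subset\R^n_{\ge0}$ be a nonempty polytope given by inequalities. Let $\cF$ consist of $m$ polynomials of degree at most $d$, each with range at most $1$ on $\mathcal B_1(\cH)$. A deterministic algorithm computes an $\eps$-Cover of $\cF$ over $\cH$ of size $n^{O(d^3+d^2\log m/\eps^2)}$ in time $n^{O(T)}$, with $T$ as in \eqref{eq:T}.
\end{theorem}

\begin{proof}
The case $\cH=\{0\}$ is trivial, so let $r=\max_{\cH}\|x\|_1>0$. As in~\cite{BCCF}, the map $x\mapsto(x/r,1-\|x\|_1/r)$ identifies $\mathcal B_1(\cH)$ with $\Delta_{n+1}$. Subtract from each polynomial its value at a vertex. We may thus assume that $\cH\subseteq\Delta_n$ and $\|f\|\le1$ for all $f\in\cF$.

Compute an $\eps/2$-decomposition by the faster of Theorems~\ref{thm:five} and~\ref{thm:three}. If $\log m\ge d^3\log n$, the first has exponent $O(d^2\log m/\eps^2)$. Otherwise $\log(mn)\le2d^3\log n$. In both cases the smaller exponent is $O(T)$, for a suitable $C_0$.

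By linear programming, pick a point of $\cH$ in each polytope that meets $\cH$. These points form an $\eps/2$-Cover. Greedily select a maximal subset whose pairwise distances $\max_f|f(x)-f(x')|$ exceed $\eps/2$. This subset is an $\eps$-Cover.

It remains to bound its size. Take $N=\lceil C(d^3+d^2\log m/\eps^2)\rceil$ and $\tilde f=B_N^{-1}f$, so that $\|\tilde f\|\le2$. By Lemma~\ref{lem:conc} and a union bound, each $x\in\Delta_n$ has some $w\in\Delta_n(N)$ with $|\tilde f(w)-f(x)|\le\eps/4$ for all $f\in\cF$. No two selected points can share the same $w$, so there are at most $n^N$ of them.
\end{proof}

\section{Lower Bounds}\label{sec:LB}

For odd $k$, let $\psi_k(s)=\sin(k\arcsin s)$, which is the Chebyshev polynomial of degree $k$ up to sign. Both constructions use the elementary bounds
\begin{equation}\label{eq:cheb}
|\psi_k(s)|\le\min\{1,k|s|\}\ \text{ for }|s|\le1,\qquad \psi_k'(s)\ge k/2\ \text{ for }|s|\le\tfrac1{2k}.
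\end{equation}

\subsection{Size of the Cover}

\begin{theorem}\label{thm:sizeLB}
Let $n,m\ge2$, let $\eps$ be below a small absolute constant, and suppose that $(d^2\log m/\eps^2)\log n\le\sqrt{\min\{m,n\}}$. There are $m$ polynomials of degree at most $d$, with range at most $1$ on $\Delta_n^\le$, for which every $\eps$-Cover over $\Delta_n$ has size $n^{\Omega(d^2\log m/\eps^2)}$.
\end{theorem}

\begin{proof}
We may take $d$ odd. The hypotheses force $m$ and $n$ to be large. Let $k=\lfloor\kappa d^2\log m/\eps^2\rfloor\le\sqrt n$ for a small constant $\kappa$. At most a fraction $2^k(k/n)^{k/2}$ of the $k$-subsets of $[n]$ share more than $k/2$ elements with a given one. Greedy selection thus gives $n^{\Omega(k)}$ subsets with pairwise intersections of size at most $k/2$. Consider the uniform distributions on them.

For uniform $a\in\{\pm1\}^n$, put $f_a(x)=\frac12\psi_d(\ip ax)$. If $x,x'$ are two of our points, then $k\ip a{x-x'}$ is a sum of between $k$ and $2k$ independent signs. The standard lower bound on binomial tails gives, for small $\kappa$,
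\[
\Pr\big(\ip a{x-x'}>8\eps/d\big)\ge c\,e^{-Ck\eps^2/d^2}\ge c\,m^{-1/4}.
\]
By Hoeffding's inequality, the probability that $|\ip ax|$ or $|\ip a{x'}|$ exceeds $1/(2d)$ is at most $4e^{-k/(8d^2)}$. This is at most $4/m$ for small $\eps$. So \eqref{eq:cheb} gives $f_a(x)-f_a(x')>2\eps$ with probability at least $m^{-1/2}$.

Draw $m$ independent vectors $a$. The probability that some pair is not separated is at most $n^{2k}e^{-\sqrt m}<1$. When all pairs are separated, no point of a cover can serve two of our points.
\end{proof}

In this range, the size bound of Theorem~\ref{thm:main} is therefore optimal up to a constant in the exponent whenever $d\le\log m/\eps^2$.

\subsection{Running Time}

A free game is given by a table $V(q,q',b,b')\in[0,1]$. Its value is the maximum of $\E\,V(q,q',b(q),b'(q'))$ over answer functions $b,b'$, for independent uniform questions $q,q'$. Its size is the number of table entries. We use the following special case of Golowich's lower bound for free games.

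\begin{theorem}[\cite{Gol}]\label{thm:gol}
Assume ETH, and fix rationals $b,c>0$. No deterministic algorithm estimates the value of free games of size $N$ within $\eta=(\log N)^{-b}$ in time $N^{(\log N/\eta^2)^{1-c}}$.
\end{theorem}

\begin{theorem}\label{thm:timeLB}
Assume ETH, and fix $0<c<1$ and an integer $a\ge0$. Consider the following problem: given $d$, a polynomial $f$ of degree at most $d$ with $|f|\le1$ on $\Delta_n^\le$, and a polytope $\cH\subseteq\Delta_n$, estimate $\max_\cH f$ within $\eps=d^{-a}/64$. No deterministic algorithm solves it in time $n^{O((d^3\log n/\eps^2)^{1-c})}$, even when $d=\Theta(\log n)$.
\end{theorem}

An $\eps$-Cover yields such an estimate. Since $d=\Theta(\log n)$ is allowed, the theorem rules out $\rho(d)=O(d^{3-c})$ for every $c>0$, also in the regime $\eps\le d^{-C_0}$.

\begin{proof}
Take a free game of large size $N$ and value $\omega$. View its table as a matrix $V$ indexed by question-answer pairs, padded with zeros to size $N\times N$. Let $n=2N$ and $A=2\left(\begin{smallmatrix}0&V\\V^\top&0\end{smallmatrix}\right)$. Then $\omega=\max_{z\in\cH_0}z^\top Az$, where $\cH_0\subseteq\Delta_n$ requires each half of $z$ to have mass $1/2$, divided equally among the questions.

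Let $k$ be the least odd integer above $\log N$, and fix a rational $0<\kappa<c/8$. Set
\[
d=3k,\qquad \beta=\frac{\eps}{10k},\qquad \Lambda=\lceil k^{1/2+\kappa}\rceil,\qquad \delta=\frac{32\Lambda\eps}{k^2}\le\frac\beta2 .
\]
For a threshold $t$, we show how to distinguish $\omega\ge t+2\delta$ from $\omega\le t$.

\emph{Localization.} Enumerate all $u\in\Delta_n(\lceil C\log n/\beta^2\rceil)$ and all $q\in\delta\mathbb Z$ with $|q|\le3\beta$. For each pair define
\begin{align*}
\cH&=\{z\in\cH_0:\ \|A(z-u)\|_\infty\le\beta,\ \ 2z^\top Au-u^\top Au+q\ge t\},\\
\Gamma(i,j)&=(e_i-u)^\top A(e_j-u)-q .
\end{align*}
Then $z^\top\Gamma z=(z-u)^\top A(z-u)-q$. Also $|\Gamma(i,j)|\le5$, and $\|\Gamma z\|_\infty\le5\beta$ on $\cH$.

If $\omega\le t$, then $z^\top\Gamma z\le0$ on every $\cH$. Suppose instead that $\omega\ge t+2\delta$, and let $z$ be optimal. By Hoeffding's inequality, some $u$ has $\|A(z-u)\|_\infty\le\beta$, and hence $|(z-u)^\top A(z-u)|\le2\beta$. Some $q$ then gives $z^\top\Gamma z\in[\delta,2\delta]$. For this pair, $z\in\cH$.

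\emph{Amplification.} Let $p(s)=\int_0^s\psi_k(r)^2/(2kr^2)\,dr$, an odd polynomial of degree $2k-1$. By \eqref{eq:cheb}, on $[-1,1]$ we have $|p|\le1$ and $0\le p'\le k/2$. Moreover, $p'(s)\ge k/8$ for $|s|\le1/(2k)$. Let $\clip$ be the projection onto $[-1,1]$, and define
\[
f(z)=\sum_{j_1,\dots,j_k\in[n]}z_{j_1}\cdots z_{j_k}\;
p\Big(\sum_iz_i\,\clip\Big(\frac1\Lambda\sum_{s=1}^k\Gamma(i,j_s)\Big)\Big).
\]
This polynomial has degree at most $d$, satisfies $|f|\le1$ on $\Delta_n^\le$, and can be written down in time $n^{O(k)}$.

For $z\in\cH$, regard $j_1,\dots,j_k$ as independent samples from $z$. Without clipping, the argument of $p$ is $\Lambda^{-1}\sum_s(\Gamma z)_{j_s}$. It has mean $(k/\Lambda)z^\top\Gamma z$ and standard deviation at most $5\beta$. For each $i$, the sum $\sum_s\Gamma(i,j_s)$ has mean of absolute value at most $5k\beta\le1$. So it is clipped with probability at most $2e^{-(\Lambda-1)^2/(50k)}$. For large $N$, clipping therefore changes the argument of $p$ by at most $\beta$ in expectation. It follows that
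\[
\Big|f(z)-p\Big(\frac k\Lambda z^\top\Gamma z\Big)\Big|\le\frac k2\cdot6\beta\le\frac\eps2 .
\]
Since $k\delta/\Lambda=32\eps/k\le1/(2k)$, we have $p(k\delta/\Lambda)\ge4\eps$. Thus some instance has maximum at least $7\eps/2$ if $\omega\ge t+2\delta$, while every nonempty instance has maximum at most $\eps/2$ if $\omega\le t$. Estimates within $\eps$ distinguish the two cases.

\emph{Running time.} Trying all $t\in\delta\mathbb Z\cap[-1,2]$ determines $\omega$ within $3\delta$. For large $N$, this is at most $\eta=(\log N)^{-a-3/2+2\kappa}$. With the hypothetical algorithm, the total time is $N^{O(k^e)}$, where $e=\max\{2a+3,(2a+4)(1-c)\}$. But $\log N/\eta^2=\Theta(k^{2a+4-4\kappa})$ and $e<2a+4-4\kappa$. This contradicts Theorem~\ref{thm:gol}.
\end{proof}

\section{Open Problems}

The main question left is whether time $n^{O((d^2\log m+d^3\log n)/\eps^2)}$ is achievable for every $\eps$. Our proof needs high accuracy to discard the Taylor remainder and the term $\ip{A\xi}{V\xi}_y$. At constant accuracy, derivatives of all orders can matter, and we have not been able to control them together.

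We also do not know whether the additive $d^3$ in the exponent of the cover size is necessary when $d>\log m/\eps^2$.

\appendix

\section{Proof of Lemma~\ref{lem:interp}}\label{app:interp}

Put $L=32d^3$. The claim is trivial for $N\le L$, so let $v=1/N<1/L$. Set $n_k=\lfloor L/k^2\rfloor$ for $k\in[d]$. For $j\ne k$,
\[
|n_j-n_k|\ge L\,|j^{-2}-k^{-2}|\,(1-\theta_{jk}),\qquad
\theta_{jk}=\frac{j^2k^2}{L|j^2-k^2|}\le\frac{j}{32d\,|j-k|}\le\frac1{32}.
\]
Splitting the sum at $j=2k$ gives $\sum_{j\ne k}\theta_{jk}\le(4+2\log k)/32$. Hence $\prod_{j\ne k}(1-\theta_{jk})^{-1}\le2k^{1/8}$. Also,
\[
\prod_{j\in[d]\setminus\{k\}}\frac{j^2}{|j^2-k^2|}=\frac{2(d!)^2}{(d-k)!\,(d+k)!}\le2 .
\]
Interpolate $h$ at the distinct nodes $0,1/n_1,\dots,1/n_d$. Since $0<v\le1/n_j$ for all $j$, Lagrange's formula gives
\[
|h(v)|\le\sum_{k=1}^dv\,n_k\prod_{j\ne k}\frac{n_k}{|n_j-n_k|}\le4Lv\sum_{k\ge1}k^{-15/8}\le Cd^3v ,
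\]
as required. \qed

\section{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

We use the modified logarithmic Sobolev inequality~\cite[Theorem~6.6]{BLM}. Let $F$ be a bounded function of independent variables, and let $F_k$ be any bounded function of all but the $k$-th of them. With $\phi(u)=e^u-u-1$, the inequality states that for every real $\lambda$,
\[
\lambda\E[Fe^{\lambda F}]-\E[e^{\lambda F}]\log\E[e^{\lambda F}]\le\sum_k\E\big[e^{\lambda F}\phi(-\lambda(F-F_k))\big].
\]
Let $X_1,\dots,X_N$ be the samples, $Z=Z_N$, and $F=f(Z)$. Let $F_k$ be the value of $f$ at $Z+(Z-e_{X_k})/(N-1)$, the empirical distribution with sample $k$ deleted. By Lemma~\ref{lem:deriv}, with any center, $|F-F_k|\le Cd^2/N$ and
\[
F-F_k=\frac{\ip{\nabla f(Z)}{e_{X_k}-Z}}{N-1}+O(d^4/N^2).
\]
The squares of the numerators sum to $N\Var_{i\sim Z}(\partial_if(Z))\le Nd^2$. As $N\ge d^3$,
\[
\sum_k(F-F_k)^2\le C(d^2/N+d^8/N^3)\le Cd^2/N .
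\]
Put $\Psi(\lambda)=\log\E e^{\lambda(F-\E F)}$. Since $\phi(u)\le u^2$ for $|u|\le1$, we obtain $(\Psi(\lambda)/\lambda)'\le Cd^2/N$ for $0<\lambda\le cN/d^2$. Integrating gives $\Psi(\lambda)\le C\lambda^2d^2/N$. Chernoff's bound, with $\lambda$ a small multiple of $Nt/d^2$, controls the upper tail. The lower tail follows by considering $-f$. \qed

\begin{thebibliography}{BCCF26}

\bibitem[ALSV13]{ALSV} N.~Alon, T.~Lee, A.~Shraibman, and S.~Vempala. The approximate rank of a matrix and its algorithmic applications. \emph{STOC}, 2013.

\bibitem[BCCF26]{BCCF} M.~Bernasconi, M.~Castiglioni, A.~Celli, and G.~Farina. A unifying framework for quasi-polynomial optimization of fixed-degree polynomials. arXiv:2607.25693, 2026.

\bibitem[BH13]{BH} F.~Brand\~ao and A.~Harrow. Quantum de Finetti theorems under local measurements with applications. \emph{STOC}, 2013.

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

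\bibitem[DFMS22]{DFMS} A.~Deligkas, J.~Fearnley, T.~Melissourgos, and P.~Spirakis. Approximating the existential theory of the reals. \emph{Journal of Computer and System Sciences}, 2022.

\bibitem[Gol26]{Gol} N.~Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136, 2026.

\bibitem[KLP06]{KLP} E.~de Klerk, M.~Laurent, and P.~Parrilo. A PTAS for the minimization of polynomials of fixed degree over the simplex. \emph{Theoretical Computer Science}, 2006.

\bibitem[LMM03]{LMM} R.~Lipton, E.~Markakis, and A.~Mehta. Playing large games using simple strategies. \emph{EC}, 2003.

\bibitem[Zha02]{Zhang} T.~Zhang. Covering number bounds of certain regularized linear function classes. \emph{Journal of Machine Learning Research}, 2002.

\bibitem[Zha12]{Zhandry} M.~Zhandry. How to construct quantum random functions. \emph{FOCS}, 2012.

\end{thebibliography}
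\end{document}
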